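\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}

\title{A short proof of posterior contraction under dependent errors\\ in non-linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal G(\theta)$ be the trajectory of a dynamical system with unknown parameter $\theta$, observed at finitely many points in correlated Gaussian noise. Jambhale recently proved a contraction theorem for the posterior arising from a rescaled Gaussian prior in this model. We give a short, self-contained proof of that theorem. It rests on one explicit Gaussian integral and one exponential inequality for sums of squared residuals, and it uses no wavelets, preliminary estimators or covering numbers. The same argument needs fewer hypotheses and gives the faster rate known for independent errors.
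\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\textbf{Bayesian Inference for Evolution Equations.}
Suppose that a parameter $\theta\in\Theta$, such as a coefficient or an initial condition, determines the solution $u_\theta=\mathcal G(\theta)$ of an evolution equation on the torus $\Omega=\mathbb T^d$. This gives a non-linear forward map
\[
\mathcal G:\Theta\to L^2([0,1]\times\Omega,V),\qquad V=\R^{d_V}.
\]
In the Bayesian approach \cite{S}, noisy values of $u_\theta$ are used to update a prior on $\Theta$. One then asks how quickly the posterior concentrates at the parameter $\theta_0$ that generated the data. For independent errors and rescaled Gaussian priors this is answered in \cite{MNP} and \cite[Chapter 2]{N}, building on \cite{GGV} and \cite{vdVvZ}. Those proofs combine small ball estimates \cite{LL}, Gaussian isoperimetry, entropy bounds and Hellinger tests. For independent errors with unequal variances, see \cite{SS}.

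\medskip\noindent
\textbf{The Dependence Structure.}
Following Jambhale \cite{J}, we take $n$ measurements at each of the $T$ times $\tau_i=(2i-1)/(2T)$. Listing the $N=nT$ measurements in a single sequence, the model is
\begin{equation}\label{eq:model}
Y_k=u_\theta(t_k,X_k)+\epsilon_k,\quad k=1,\dots,N,\qquad \epsilon=(\epsilon_1,\dots,\epsilon_N)\sim N(0,\Gamma_N).
\end{equation}
Each $\tau_i$ occurs $n$ times among the $t_k$. The $X_k$ are i.i.d.\ uniform on $\Omega$ and independent of $\epsilon$, and $\Gamma_N$ is an invertible $d_VN\times d_VN$ covariance matrix. In \cite{J} this matrix has one diagonal block per sensor, but we will not need that.

The main theorem of \cite{J}, Theorem 1.14 there, is a contraction rate for \eqref{eq:model}. Its proof uses plug-in tests in the manner of \cite{GN11}. It characterizes parabolic Sobolev spaces by anisotropic wavelets, analyses a penalized wavelet estimator by empirical process methods, and compares empirical and $L^2$ norms uniformly over the approximation spaces.

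\medskip\noindent
\textbf{An Averaged Least-Squares Statistic.}
We replace this construction by one statistic, in which the correlations do not appear. Let $R_\theta$ be the ordinary sum of squared residuals and $\Pi$ the prior. For a small constant $\lambda>0$, consider
\[
F=\int e^{\lambda(R_{\theta_0}-R_\theta)}\,d\Pi(\theta),
\]
where the integral is over a bounded set. If the data come from $\theta_0$, then $F$ has mean at most one. If they come from a distant $\vartheta$ whose neighbourhood has enough prior mass, then $1/F$ has exponentially small mean, by Jensen's inequality. A Gaussian integral shows that all $\vartheta$ outside a set of exponentially small prior mass have such a neighbourhood. These three facts control the numerator in Bayes' formula, and Chebyshev's inequality controls the denominator.

\subsection{Notation}

We write $Q=[0,1]\times\Omega$, with $\Omega$ of volume one. The parameter space $\Theta$ is a linear subspace of $L^2(\mathcal Z,W)$. Here $W$ is finite dimensional, and $\mathcal Z$ is either $\mathbb T^\ell$ or a smooth bounded domain in $\R^\ell$. We fix $\kappa\ge0$ and denote the norm of the Hilbert space $(H^\kappa(\mathcal Z,W))^*$ by $\|\cdot\|_*$. We also fix a separable normed subspace $\mathcal R$ of $L^2(\mathcal Z,W)$, the regularization space, and set
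\[
B(M)=\{\theta\in\Theta\cap\mathcal R:\|\theta\|_{\mathcal R}\le M\}.
\]
We abbreviate $H^q([0,1],L^2(\Omega,V))$ to $H^q_tL^2_x$, and similarly for other mixed norms. The parabolic Sobolev space is $H^{a,a/2}=L^2_tH^a_x\cap H^{a/2}_tL^2_x$. Euclidean norms are written $|\cdot|$, and the operator norm of a matrix is $\|\cdot\|$.

The data $D_N=(Y_k,X_k)_{k\le N}$ have law $\Prob_\theta$, expectation $\E_\theta$ and positive density $p_\theta$. We use the customary conventions that make the model meaningful: $\|\cdot\|_{\mathcal R}$ is measurable, $u_\theta(t,x)$ is jointly measurable in $(\theta,t,x)$, and a function in $H^1_tL^2_x$ is evaluated through its version that is continuous from $[0,1]$ to $L^2(\Omega,V)$. Constants never depend on $n$ or $T$, and $C,c$ may change between occurrences.

\subsection{Main results}

We begin with the noise. The first condition will be used for the numerator of the posterior and the second for the denominator.

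\begin{condition}[Covariance]\label{con:cov}
There is a constant $C_1$ with $\|\Gamma_N\|\le C_1$.
\end{condition}

\begin{condition}[Precision]\label{con:prec}
For some constant $C_2$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\|\Gamma_N^{-1}\|\le C_2$.
\item $\tr(\Gamma_N^{-2})\le C_2N$, and for each $t$ the mean $\int_\Omega u_\theta(t,x)\,dx$ does not depend on $\theta$.
\end{enumerate}
\end{condition}

Next we describe the prior.

\begin{condition}[Base Prior]\label{con:prior}
$\Pi'$ is a centered Gaussian Borel probability measure on $\Theta$ with $\Pi'(\mathcal R)=1$. Its reproducing kernel Hilbert space (RKHS) $\mathcal H$ embeds continuously in $H^\alpha(\mathcal Z,W)$ for some $\alpha>0$.
\end{condition}

Put
\begin{equation}\label{eq:rates}
s=\alpha+\kappa,\qquad \varepsilon_N=N^{-s/(2s+\ell)},\qquad r=N\varepsilon_N^2=N^{\ell/(2s+\ell)}\ge1 .
\end{equation}
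The prior $\Pi=\Pi_N$ is the law of $r^{-1/2}\theta'=N^{-\ell/(4s+2\ell)}\theta'$, where $\theta'\sim\Pi'$. The posterior is $d\Pi(\theta\mid D_N)\propto p_\theta(D_N)\,d\Pi(\theta)$.

The last two conditions concern $\mathcal G$. The second is needed only to pass from $u_\theta$ to $\theta$.

\begin{condition}[Forward Regularity]\label{con:forward}
Let $q\ge1$ be an integer. For each $M>0$ there are $U,L>0$ such that, for all $\theta,\vartheta\in B(M)$,
\begin{enumerate}[label=(\alph*)]
\item $\sup_Q|u_\theta|\le U$,
\item $\|u_\theta-u_\vartheta\|_{L^\infty_tL^2_x}\le L\|\theta-\vartheta\|_*$,
\item $\|u_\theta\|_{H^q_tL^2_x}\le U$.
\end{enumerate}
\end{condition}

\begin{condition}[Backwards Stability]\label{con:stab}
Let $\eta>0$. For each $M>0$ there is $L'=L'(M)$ such that, for all sufficiently small $\delta>0$ and all $\theta\in B(M)$,
\[
\|u_\theta-u_{\theta_0}\|_{L^2(Q)}\le\delta\quad\Longrightarrow\quad\|\theta-\theta_0\|_{L^2}\le L'\delta^\eta .
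\]
\end{condition}

\begin{theorem}\label{thm:main}
Assume Conditions \ref{con:cov}--\ref{con:forward} with $2s>\ell$, and let the ground truth $\theta_0\in\Theta$ lie in $\mathcal H\cap\mathcal R$. Set $\zeta_N=\varepsilon_N+T^{-q}$. For every $b>0$ there are constants $m,M,C$ such that, for all $n$ and $T$,
\begin{equation}\label{eq:main1}
\Prob_{\theta_0}\Big(\Pi\big(\theta\in B(M):\|u_\theta-u_{\theta_0}\|_{L^2(Q)}\le m\zeta_N\mid D_N\big)\le1-e^{-bN\varepsilon_N^2}\Big)\le\frac{C}{N\varepsilon_N^2}.
\end{equation}
If Condition \ref{con:stab} also holds, then for $T$ large enough
\begin{equation}\label{eq:main2}
\Prob_{\theta_0}\Big(\Pi\big(\theta:\|\theta-\theta_0\|_{L^2}\le L'(m\zeta_N)^\eta\mid D_N\big)\le1-e^{-bN\varepsilon_N^2}\Big)\le\frac{C}{N\varepsilon_N^2}.
\end{equation}
\end{theorem}

Theorem 1.14 of \cite{J} is the following special case. Only its last sentence goes beyond the statement there.

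\begin{corollary}\label{cor:J}
Let $a\ge(d+1)\vee6$ and $\delta_N=N^{-a/(2a+d+2)}$. Assume Conditions \ref{con:cov}, \ref{con:prior} and \ref{con:forward}(a),(b), let $\theta_0\in\mathcal H\cap\mathcal R$, and suppose that:
\begin{enumerate}[label=(\roman*)]
\item either $\max_i\sum_j|(\Gamma_N^{-1})_{ij}|\le C_2$, or Condition \ref{con:prec}(b) holds;
\item $\mathcal G$ maps balls of $\mathcal R$ to bounded subsets of $H^{6,3}$, and balls of $\mathcal H$ to bounded subsets of $H^{a,a/2}$;
\item $\varepsilon_N\lesssim\delta_N$, \ $N^{\frac{2d+3}{2a+d+2}}\lesssim n\lesssim N\delta_N$ \ and \ $\delta_N^{-1}\lesssim T\lesssim N^{\frac{2a-d-1}{2a+d+2}}$.
\end{enumerate}
Then for every $b>0$ and all large enough $m$, as $N\to\infty$,
\[
\Prob_{\theta_0}\Big(\Pi\big(\theta:\|u_\theta-u_{\theta_0}\|_{L^2(Q)}\le m\delta_N\mid D_N\big)\le1-e^{-bN\varepsilon_N^2}\Big)\to0 .
\]
If Condition \ref{con:stab} also holds, then
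\[
\Prob_{\theta_0}\Big(\Pi\big(\theta:\|\theta-\theta_0\|_{L^2}\le L'(m\delta_N)^\eta\mid D_N\big)\le1-e^{-bN\varepsilon_N^2}\Big)\to0 .
\]
Both limits remain true when $\delta_N$ is replaced by $\varepsilon_N$.
\end{corollary}

\subsection{Summary of the Contributions}

Our contribution is the proof of Theorem \ref{thm:main}, given in \S\ref{sec:theory} and Appendix \ref{sec:proofs}. It invokes no result of \cite{J} and no general contraction theorem. Its only outside inputs are the four textbook facts in Appendix \ref{sec:facts}. It also removes the $H^{a,a/2}$ hypothesis, the restrictions on $n$ and the upper bound on $T$. That the rate $\varepsilon_N$ is attainable was announced in \cite[Remark 1.2]{J}, with a sketch that adds a linearization and a second estimator to the original proof. Here it comes out directly.

Several ideas are borrowed. Bounding numerator and denominator separately is the scheme of \cite{GGV,GvdV07}, and our moment computation for the denominator is a shortened form of the one in \cite[Proposition 1.7]{J}. It was noted for linear problems in \cite{GVY} that testing bounds survive when the noise covariance is bounded above. Averaged likelihood ratios are classical test statistics \cite{Ro}, and \cite{K} studies contraction through tests whose errors are averaged over the prior.

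Exponential inequalities like Proposition \ref{prop:three} underlie the theory of tempered posteriors \cite{Z,BPY}, where prior mass near $\theta_0$ is all that is needed. For the ordinary posterior that is not enough \cite{BSW}. We bridge the gap by proving a prior mass bound at most parameters simultaneously, see Proposition \ref{prop:prior}. This plays the role of the link between small balls and entropy in \cite{KL}. The determinant in its proof is familiar from the regret bounds of \cite{SKF}.

\section{Contraction Rate Result}\label{sec:theory}

We assume the hypotheses of Theorem \ref{thm:main} in this section and in Appendix \ref{sec:proofs}, where the four estimates below are proved. Define
\[
R_\theta=\sum_{k=1}^N|Y_k-u_\theta(t_k,X_k)|^2,\qquad
\rho(\theta,\vartheta)^2=\frac1T\sum_{i=1}^T\|(u_\theta-u_\vartheta)(\tau_i,\cdot)\|^2_{L^2(\Omega)} .
\]
By Condition \ref{con:forward}(b), $\rho(\theta,\vartheta)\le L\|\theta-\vartheta\|_*$ on $B(M)$.

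\subsection{Four estimates}

The first says that the prior is thick around $\theta_0$ and around almost all of its own draws.

\begin{proposition}[Prior mass]\label{prop:prior}
For each $K>0$ there is $M$ such that the sets
\[
B_\vartheta=\{\theta\in B(M):\|\theta-\vartheta\|_*\le M\varepsilon_N\},\qquad
S=\{\vartheta\in B(M):\Pi(B_\vartheta)\ge e^{-Mr}\}
\]
satisfy $\theta_0\in S$ and $\Pi(S^c)\le e^{-Kr}$ for all $N$.
\end{proposition}

The second compares the fit of two parameters when the data come from a third.

\begin{proposition}[Three-point inequality]\label{prop:three}
For each $M>0$ there is $\lambda>0$ such that, for all $\vartheta,\theta_1,\theta_2\in B(M)$,
\[
\E_\vartheta\, e^{\lambda(R_{\theta_1}-R_{\theta_2})}\le\exp\Big(3\lambda N\rho(\theta_1,\vartheta)^2-\frac\lambda4N\rho(\theta_2,\vartheta)^2\Big).
\]
\end{proposition}

The third bounds the denominator of the posterior, and the fourth recovers the $L^2(Q)$ norm from the time grid.

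\begin{proposition}[Denominator]\label{prop:denom}
There are constants $A,C>0$ such that
\[
\Prob_{\theta_0}\Big(\int\frac{p_\theta}{p_{\theta_0}}\,d\Pi(\theta)<e^{-Ar}\Big)\le\frac Cr .
\]
\end{proposition}

\begin{lemma}[Time grid]\label{lem:grid}
For $\theta,\vartheta\in B(M)$ we have $\|u_\theta-u_\vartheta\|_{L^2(Q)}\le2\rho(\theta,\vartheta)+CT^{-q}$, where $C$ depends only on $q$ and $U$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Take $A$ from Proposition \ref{prop:denom} and put $K=A+b+3$. Take $M$, $B_\vartheta$ and $S$ from Proposition \ref{prop:prior} for this $K$, and then $\lambda$ from Proposition \ref{prop:three} for this $M$. Define
\[
F=\int_{B(M)}e^{\lambda(R_{\theta_0}-R_\theta)}\,d\Pi(\theta)\in(0,\infty).
\]

\textbf{Step 1: Moments of $F$.}
Proposition \ref{prop:three} with $\vartheta=\theta_1=\theta_0$ and $\theta_2=\theta$ gives
\begin{equation}\label{eq:null}
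\E_{\theta_0}F\le1 .
\end{equation}
Now let $\vartheta\in S$. Restrict the integral defining $F$ to $B_\vartheta$, and apply Jensen's inequality to $x\mapsto1/x$ and the conditioned prior $\Pi(\cdot\mid B_\vartheta)$. This gives
\[
\frac1F\le e^{Mr}\int e^{\lambda(R_\theta-R_{\theta_0})}\,d\Pi(\theta\mid B_\vartheta).
\]
For $\theta\in B_\vartheta$ we have $N\rho(\theta,\vartheta)^2\le L^2M^2r$. So Proposition \ref{prop:three} with $\theta_1=\theta$ and $\theta_2=\theta_0$ yields
\begin{equation}\label{eq:alt}
\E_\vartheta\frac1F\le\exp\Big((M+3\lambda L^2M^2)r-\frac\lambda4N\rho(\theta_0,\vartheta)^2\Big).
\end{equation}
Define $m_0>0$ by $\lambda m_0^2/4=K+M+3\lambda L^2M^2$, and let
\[
G=\{\vartheta\in S:\rho(\theta_0,\vartheta)\le m_0\varepsilon_N\}.
\]
For $\vartheta\in S\setminus G$, the right side of \eqref{eq:alt} is at most $e^{-Kr}$.

\textbf{Step 2: The posterior mass of $G^c$.}
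Let $I=\int_{G^c}(p_\vartheta/p_{\theta_0})\,d\Pi(\vartheta)$. By Tonelli's theorem and Step 1,
\begin{equation}\label{eq:num}
\E_{\theta_0}\frac{I}{1+F}=\int_{G^c}\E_\vartheta\frac1{1+F}\,d\Pi(\vartheta)\le\Pi(S^c)+e^{-Kr}\le2e^{-Kr}.
\end{equation}
Apply Markov's inequality to \eqref{eq:null} and \eqref{eq:num}, and use Proposition \ref{prop:denom}. With $\Prob_{\theta_0}$-probability at least $1-4e^{-r}-C/r$,
\[
1+F\le e^r,\qquad\frac I{1+F}\le e^{(1-K)r},\qquad\int\frac{p_\theta}{p_{\theta_0}}\,d\Pi(\theta)\ge e^{-Ar}.
\]
On this event $\Pi(G^c\mid D_N)\le e^{(A+2-K)r}<e^{-br}$.

\textbf{Step 3: Conclusion.}
By Lemma \ref{lem:grid}, there is a constant $m$ such that every $\theta\in G$ satisfies $\|u_\theta-u_{\theta_0}\|_{L^2(Q)}\le m\zeta_N$. As $G\subseteq B(M)$, this proves \eqref{eq:main1}. Since $N\ge T$, we have $\zeta_N\to0$ as $T\to\infty$. Condition \ref{con:stab} with $\delta=m\zeta_N$ therefore gives \eqref{eq:main2}.
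\end{proof}

\section{Application to Parabolic Problems}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:J}]
The operator norm of a symmetric matrix is at most its largest absolute row sum, so (i) implies Condition \ref{con:prec}. Since $H^{6,3}\subseteq H^3_tL^2_x$, (ii) implies Condition \ref{con:forward}(c) with $q=3$. The inequality $\varepsilon_N\lesssim\delta_N$ means that $s/\ell\ge a/(d+2)$, and $a/(d+2)>1/2$ because $a\ge d+1$. Hence $2s>\ell$, and Theorem \ref{thm:main} applies.

The inequality $2a\ge d+2$ also gives $\delta_N\le N^{-1/4}$. Thus, by (iii),
\[
T^{-3}\lesssim\delta_N^3\le N^{-3/4}\le\varepsilon_N,\qquad\text{so that}\qquad\zeta_N\lesssim\varepsilon_N\lesssim\delta_N .
\]
As $T\to\infty$ and $N\varepsilon_N^2\to\infty$, all the claims follow from \eqref{eq:main1} and \eqref{eq:main2} after enlarging $m$. Enlarging $m$ further allows any prescribed constant $L'>0$ in place of $L'(M)$.
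\end{proof}

\begin{remark}
The results of \cite[\S3]{J} on the heterogeneous reaction-diffusion equation and the two-dimensional Navier--Stokes equations are obtained there by checking the hypotheses of Corollary \ref{cor:J} with $\kappa=0$, $\ell=d$ and $a=\alpha+1$. We do not revisit those PDE estimates. Wherever they apply, the last sentence of the corollary improves the forward rate from $N^{-(\alpha+1)/(2\alpha+d+4)}$ to $N^{-\alpha/(2\alpha+d)}$.
\end{remark}

\appendix

\section{Technical Results}\label{sec:facts}

We use the following standard facts. See \cite[Chapter 2]{B} for the first two, and \cite[Chapter 1]{LM} for the extension and interpolation theorems behind the last two.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:fernique} \emph{Fernique's theorem.} If a measurable seminorm is almost surely finite under a centered Gaussian measure, then there are $C,c>0$ such that it exceeds any $x\ge0$ with probability at most $Ce^{-cx^2}$.

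\item\label{F:KL} \emph{Karhunen--Lo\`eve expansion.} A centered Gaussian measure on a separable Hilbert space is the law of $\sum_k\sigma_kg_ke_k$, where the $e_k$ are orthonormal, $\sigma_1\ge\sigma_2\ge\dots>0$, and the $g_k$ are i.i.d.\ $N(0,1)$. The sum may be finite. The vectors $\sigma_ke_k$ form an orthonormal basis of the RKHS. A continuous linear injection of the ambient space into a larger one does not change the RKHS.

\item\label{F:fourier} \emph{Fourier approximation.} There are subspaces $E_k\subseteq L^2(\mathcal Z,W)$, $k\ge1$, with $\dim E_k<k$ and
\[
\dist_{L^2}(f,E_k)\le C_\beta k^{-\beta/\ell}\|f\|_{H^\beta}\qquad\text{for all }\beta\ge0,\ f\in H^\beta(\mathcal Z,W).
\]
On a torus, take the span of the first $k-1$ real Fourier basis functions, ordered by frequency. On a domain, extend $f$ to a larger torus and restrict these functions to $\mathcal Z$.

\item\label{F:interp} \emph{Interpolation.} For every integer $q\ge1$, every $h>0$ and every $w\in H^q_tL^2_x$,
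\[
\|\partial_tw\|_{L^2(Q)}\le h\|w\|_{L^2(Q)}+C_qh^{1-q}\|w\|_{H^q_tL^2_x}.
\]
\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:prior}}

\begin{proof}
\textbf{Step 1: A determinant bound.}
Apply \ref{F:KL} to $\Pi'$ in the Hilbert space $(H^\kappa(\mathcal Z,W))^*$. The span of $e_1,\dots,e_k$ contains some $h\ne0$ that is $L^2$-orthogonal to $E_k$. By \ref{F:fourier} and Condition \ref{con:prior}, for every $\varphi\in H^\kappa$,
\[
|\langle h,\varphi\rangle_{L^2}|\le\dist_{L^2}(h,E_k)\,\dist_{L^2}(\varphi,E_k)\le Ck^{-s/\ell}\|h\|_{\mathcal H}\|\varphi\|_{H^\kappa}.
\]
Hence $\sigma_k\|h\|_{\mathcal H}\le\|h\|_*\le Ck^{-s/\ell}\|h\|_{\mathcal H}$, that is, $\sigma_k\le Ck^{-s/\ell}$. Put $\mu_k=N\sigma_k^2/r$ and $\Lambda=\prod_k(1+\mu_k)$. By \eqref{eq:rates} we have $N/r=r^{2s/\ell}$, so $\mu_k\le C(r/k)^{2s/\ell}$. Therefore
\begin{equation}\label{eq:det}
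\log\Lambda\le r\int_0^\infty\log(1+Cx^{-2s/\ell})\,dx=:C_0r,
\end{equation}
and $C_0<\infty$ because $2s>\ell$.

\textbf{Step 2: A Gaussian integral.}
Define $\Psi(\vartheta)=\int e^{-N\|\theta-\vartheta\|_*^2/2}\,d\Pi(\theta)$. For $\vartheta=r^{-1/2}\sum_k\sigma_kz_ke_k$, integrating one coordinate at a time gives
\[
\Psi(\vartheta)=\prod_k\E\,e^{-\mu_k(g_k-z_k)^2/2}=\Lambda^{-1/2}\exp\Big(-\sum_k\frac{\mu_kz_k^2}{2(1+\mu_k)}\Big).
\]
If $\vartheta=\theta_0$, then $\sum_kz_k^2=r\|\theta_0\|_{\mathcal H}^2$. If $\vartheta\sim\Pi$, then the $z_k$ are i.i.d.\ $N(0,1)$, and $\E\exp\frac{\mu_kz_k^2}{2(1+\mu_k)}=(1+\mu_k)^{1/2}$. Consequently
\begin{equation}\label{eq:identity}
\Psi(\theta_0)\ge\Lambda^{-1/2}e^{-r\|\theta_0\|_{\mathcal H}^2/2},\qquad\int\frac{d\Pi(\vartheta)}{\Psi(\vartheta)}=\Lambda .
\end{equation}
Let $K'=K+C_0+\|\theta_0\|_{\mathcal H}^2+1$ and $S'=\{\Psi\ge e^{-K'r}\}$. By \eqref{eq:det}, \eqref{eq:identity} and Markov's inequality, $\theta_0\in S'$ and $\Pi(\Theta\setminus S')\le e^{-(K+1)r}$.

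\textbf{Step 3: From $\Psi$ to balls.}
By \ref{F:fernique} and the rescaling, $\Pi(B(M)^c)\le Ce^{-cM^2r}$. Since $r\ge1$, we can choose $M\ge(K'+1)\vee\|\theta_0\|_{\mathcal R}$, independent of $N$, such that
\[
\Pi(B(M)^c)+e^{-M^2r/2}\le e^{-(K'+1)r}.
\]
On $B(M)\setminus B_\vartheta$, the integrand defining $\Psi(\vartheta)$ is at most $e^{-M^2r/2}$. So for $\vartheta\in S'$,
\[
\Pi(B_\vartheta)\ge\Psi(\vartheta)-\Pi(B(M)^c)-e^{-M^2r/2}\ge e^{-K'r}-e^{-(K'+1)r}\ge e^{-Mr}.
\]
Thus $S\supseteq S'\cap B(M)$. This set contains $\theta_0$, and its complement has prior mass at most $2e^{-(K+1)r}\le e^{-Kr}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:three}}

\begin{proof}
Take $\lambda=1/(8C_1+8U^2)$. Define $f,g\in V^N$ by
\[
f_k=(u_{\theta_1}-u_\vartheta)(t_k,X_k),\qquad g_k=(u_{\theta_2}-u_\vartheta)(t_k,X_k).
\]
Under $\Prob_\vartheta$ we have $R_{\theta_1}-R_{\theta_2}=|f|^2-|g|^2+2\epsilon^\top(g-f)$. Given the design $X$, the variable $\epsilon^\top(g-f)$ is centered Gaussian. By Condition \ref{con:cov}, its variance is at most $2C_1(|f|^2+|g|^2)$. Since $4\lambda C_1\le1/2$,
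\[
\E_\vartheta\big[e^{\lambda(R_{\theta_1}-R_{\theta_2})}\mid X\big]\le e^{\lambda|f|^2-\lambda|g|^2+4\lambda^2C_1(|f|^2+|g|^2)}\le\prod_{k=1}^Ne^{x_k-y_k},
\]
where $x_k=\frac32\lambda|f_k|^2$ and $y_k=\frac12\lambda|g_k|^2$. These lie in $[0,1]$ because $|f_k|,|g_k|\le2U$. For $x,y\in[0,1]$,
\[
e^{x-y}\le(1+2x)(1-y/2)\le1+2x-y/2 .
\]
The pairs $(x_k,y_k)$ are independent, so
\[
\E\prod_ke^{x_k-y_k}\le\exp\sum_k\E\big(2x_k-y_k/2\big)=\exp\Big(3\lambda\E|f|^2-\frac\lambda4\E|g|^2\Big).
\]
Finally, $\E|f|^2=N\rho(\theta_1,\vartheta)^2$ and $\E|g|^2=N\rho(\theta_2,\vartheta)^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:denom}}

\begin{proof}
Apply Proposition \ref{prop:prior} with $K=1$, and let $\nu=\Pi(\cdot\mid B_{\theta_0})$. For $\theta\in B_{\theta_0}$, define $v=v(\theta)\in V^N$ by $v_k=(u_\theta-u_{\theta_0})(t_k,X_k)$. The $v_k$ are independent, with $|v_k|\le2U$ and $\E|v_k|^2\le L^2M^2\varepsilon_N^2$.

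Let $P=C_2\,\mathrm{Id}$ in case (a) of Condition \ref{con:prec}, and $P=\Gamma_N^{-1}$ in case (b). In both cases $P-\Gamma_N^{-1}$ is positive semidefinite and $\tr(P^2)\lesssim N$. By Cauchy--Schwarz, $\tr P\lesssim N$ as well. Expand in $d_V\times d_V$ blocks:
\[
v^\top Pv=\sum_kv_k^\top P_{kk}v_k+2\sum_{k<l}v_k^\top P_{kl}v_l .
\]
The terms with $k<l$ have mean zero, and all the terms are pairwise uncorrelated. Indeed, distinct diagonal terms are independent, and in case (a) the other terms vanish. In case (b) the $v_k$ are centered, and the product of an off-diagonal term with any other term is linear in some $v_k$. Writing $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm, we obtain
\begin{align*}
\E\,v^\top Pv&\le\sum_k\tr(P_{kk})\,\E|v_k|^2\lesssim\varepsilon_N^2\tr P\lesssim r,\\
\Var(v^\top Pv)&\le2\sum_{k,l}\|P_{kl}\|_{HS}^2\,\E\big[|v_k|^2|v_l|^2\big]\lesssim\varepsilon_N^2\tr(P^2)\lesssim r,
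\end{align*}
uniformly in $\theta\in B_{\theta_0}$.

Set $H=\int v^\top Pv\,d\nu$, $\bar v=\int v\,d\nu$ and $\xi=\epsilon^\top\Gamma_N^{-1}\bar v$. By convexity, there is a constant $C$ such that
\[
\E H\le Cr,\qquad\Var H\le Cr,\qquad\E\xi^2=\E\,\bar v^\top\Gamma_N^{-1}\bar v\le\E H\le Cr .
\]
By Chebyshev's inequality, $H\le(C+1)r$ and $\xi\ge-r$ with probability at least $1-2C/r$. Under $\Prob_{\theta_0}$ we have $\log(p_\theta/p_{\theta_0})=\epsilon^\top\Gamma_N^{-1}v-\frac12v^\top\Gamma_N^{-1}v$. So on that event, Jensen's inequality gives
\[
\int\frac{p_\theta}{p_{\theta_0}}\,d\Pi(\theta)\ge\Pi(B_{\theta_0})\,e^{\xi-H/2}\ge e^{-(M+C+2)r}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:grid}}

\begin{proof}
Let $w=u_\theta-u_\vartheta$, and let $\bar w(t,\cdot)=w(\tau_i,\cdot)$ for $t\in J_i=[(i-1)/T,i/T)$. Then $\|\bar w\|_{L^2(Q)}=\rho(\theta,\vartheta)$. For $t\in J_i$, Cauchy--Schwarz gives
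\[
\|w(t,\cdot)-w(\tau_i,\cdot)\|_{L^2(\Omega)}^2\le\frac1T\int_{J_i}\|\partial_tw\|_{L^2(\Omega)}^2 .
\]
Integrating in $t$ shows that $\|w-\bar w\|_{L^2(Q)}\le T^{-1}\|\partial_tw\|_{L^2(Q)}$. By \ref{F:interp} with $h=T/2$ and Condition \ref{con:forward}(c),
\[
\|w\|_{L^2(Q)}\le\rho(\theta,\vartheta)+\tfrac12\|w\|_{L^2(Q)}+2^qC_qUT^{-q},
\]
and the claim follows on rearranging.
\end{proof}

\end{document}
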